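\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Signs}{\{-1,1\}}
\newcommand{\DPP}{\textsf{DPP}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\Qn}{Q^{\otimes n}}

\title{Signed Determinantal Point Processes Are as Hard to Learn\\ as All Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A determinantal point process (DPP) is signed if its kernel satisfies $K_{i,j}=\pm K_{j,i}$. Signed DPP's can model attraction, and their generic kernels can be recovered in polynomial time from exact principal minors. We prove that the sign constraint is of no help when learning from samples: after a fixed random encoding of each item, every DPP, with an arbitrary nonsymmetric kernel, is exponentially close to a signed DPP on a polynomially larger set. It follows that no method based on polynomially accurate principal minors learns signed DPP's with polynomially many queries. Under the sparse learning parity with noise (LPN) assumption, no polynomial time algorithm even learns to sample from them. Under standard LPN, learning the probability mass function is already hard for well conditioned kernels of the form $I/2$ plus a skew-symmetric matrix, when the magnitudes of all entries are known.
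\end{abstract}

\section{Introduction}

Many data sets consist of subsets of a finite collection of items, such as the purchases of a customer or the sentences of a summary. \textit{Determinantal point processes} (DPP's) originate in physics \cite{Mac75} and have become a common model for such data, because marginalization, conditioning and sampling all reduce to linear algebra \cite{KT12}. A DPP on $[N]=\{1,\ldots,N\}$ is a random set $Y$ such that $\PP[J\subseteq Y]=\det(K_J)$ for every $J\subseteq[N]$, where $K$ is a matrix called the \textit{kernel}. If $K$ is symmetric, no two items can be positively correlated.

In order to allow positive correlations, Brunel \cite{Bru18} introduced \textit{signed} DPP's, whose kernels satisfy $K_{i,j}=\pm K_{j,i}$, and asked how to learn them from independent samples. Following the approach of \cite{RKT15,UBMR17} for symmetric kernels, he proposed to estimate a few principal minors and then solve the \textit{principal minor assignment problem}. Given exact minors, he solved that problem in polynomial time for dense generic signed kernels. Brunel and Urschel \cite{BU24} extended this to sparse generic kernels and to sufficiently small errors. For arbitrary matrices, equality of all principal minors can now be tested in polynomial time \cite{CGGR25}, and a matrix $A$ can be recovered, up to this equivalence, from exact evaluations of $\det(A+D)$ at diagonal matrices $D$ \cite{ACGGRS26}. Likelihood methods for nonsymmetric kernels are developed in \cite{GBDK19,GL26}.

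These results do not say whether the law of a signed DPP can be learned from samples in polynomial time. Neither do the existing lower bounds. Maximizing the likelihood of a DPP is NP-hard \cite{GJWX22}, but on worst case data. Noisy parities are an obstacle to learning probabilistic automata \cite{KMRRSS94} and free fermion distributions \cite{Nie23}, and a noisy parity is also a nonsymmetric DPP, whose kernel is supported on the diagonal and a hidden directed cycle. The sign constraint, however, appears to exclude exactly this obstacle. It makes every magnitude $|K_{i,j}|$ visible in a covariance, so a signed DPP with pairwise independent items has independent items.

We show that the obstacle is nevertheless present, and that signed DPP's contain every other difficulty of nonsymmetric DPP's as well. Our main result (Theorem \ref{thm:main}) gives a random encoding of one bit as a block of bits, which can be decoded with high probability. Applied to each coordinate of \textit{any} DPP, it yields a signed DPP, up to an exponentially small error. The encoding does not depend on the kernel, so it can be applied to samples from an unknown DPP. Thus the two learning problems are equivalent (Corollary \ref{cor:equiv}). We deduce an unconditional lower bound for the method of moments (Theorem \ref{thm:sq}) and a conditional one for all algorithms (Theorem \ref{thm:gen}). Both hold for the dense generic kernels of \cite{Bru18}. These hard kernels have some very small entries, but Theorem \ref{thm:skew} gives a second hard family, in which all nonzero entries are polynomially large and all interactions are attractive.

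In Section \ref{sec:dpp}, we collect the properties of DPP's that we need and we state the learning problem. In Section \ref{sec:main}, we construct the encoding and we prove the lower bounds.

\section{Determinantal Point Processes}\label{sec:dpp}

\subsection{Definitions}

All matrices are real, $\|\cdot\|$ is the operator norm, and $D_t$ is the diagonal matrix with diagonal $t$. We identify a set $Y\subseteq[N]$ with the vector $X\in\Signs^N$ such that $X_i=1$ exactly when $i\in Y$.

\begin{definition}
The \textit{centered kernel} of $\DPP(K)$ is $M=2K-I$. For any $M\in\R^{N\times N}$, we set
$$P_M(x)=2^{-N}\det(I+D_xM),\qquad x\in\Signs^N.$$
\end{definition}

Up to its sign, $M$ is the parity kernel of \cite{Poi24}. Since $\det(I+D_tM)=\sum_{J}\det(M_J)\prod_{i\in J}t_i$, every matrix $M$ satisfies
\begin{equation}\label{eq:gen}
\sum_xP_M(x)\prod_{i=1}^N(1+t_ix_i)=\det(I+D_tM),\qquad t\in\R^N.
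\end{equation}
In particular, $\sum_xP_M(x)=1$ and $\sum_xP_M(x)\prod_{i\in J}x_i=\det(M_J)$.

\subsection{Admissibility of a kernel}

By \cite[Lemma 1 and Proposition 2]{Bru18}, a DPP with kernel $K$ exists if and only if $P_M\geq0$, and $P_M$ is then its probability mass function. In that case, we call both $K$ and $M$ \textit{admissible}.

\begin{fact}\label{fact:norm}
If $\|M\|\leq1$, then $M$ is admissible \cite{Poi24}. If $\|M\|<1$, then $P_M>0$.
\end{fact}

Indeed, $\det(I+\lambda D_xM)$ equals $1$ at $\lambda=0$ and cannot vanish while $\lambda\|M\|<1$. For $L$-ensembles, the condition $\|M\|\leq 1$ is equivalent to $L+L^\top\succeq0$ \cite{GL26}, which defines the model of \cite{GBDK19}. Admissible matrices can have much larger norm. We control them with the following lemma, a crude form of an inequality of Rump \cite{Rum97}, which we prove in the appendix.

\begin{lemma}\label{lem:scale}
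For every admissible $M\in\R^{n\times n}$, there is an invertible diagonal matrix $\Lambda$ such that all entries of $\Lambda M\Lambda^{-1}$ have magnitude at most $6n$.
\end{lemma}

\subsection{General properties}

The function $P_M$ is unchanged by transposition and by diagonal similarity of $M$. If $X\sim P_M$ and $\sigma\in\Signs^N$, then $D_\sigma X\sim P_{D_\sigma M}$. By \eqref{eq:gen}, the marginal of $P_M$ on $J$ is $P_{M_J}$. Hence a DPP with a known rational kernel can be sampled in polynomial time, one coordinate after the other (see \cite{Pou20}). Throughout, we ignore the exponentially small error made in simulating a biased coin by fair coins.

Now arrange $2m$ items in $m$ \textit{cells} of two items, so that $\R^{2m}=\R^m\otimes\R^2$, and let $e_\pm=(1,\pm1)^\top/\sqrt2$.

\begin{lemma}\label{lem:cells}
Let $F,F'\in\R^{m\times m}$ have norm at most $1$, and let $Z\in\Signs^{2m}$ have centered kernel $F\otimes e_+e_+^\top+F'\otimes e_-e_-^\top$. Then $(Z_{k,1}+Z_{k,2})_{k\in[m]}$ has the law of $X+X'$, where $X\sim P_F$ and $X'\sim P_{F'}$ are independent.
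\end{lemma}

\begin{proof}
In the basis given by $e_+$ and $e_-$, the centered kernel is $F\oplus F'$, so it is admissible. The matrix $D_t\otimes I_2$ becomes $D_t\oplus D_t$. By \eqref{eq:gen},
$$\E\prod_k(1+t_kZ_{k,1})(1+t_kZ_{k,2})=\det(I+D_tF)\det(I+D_tF')=\E\prod_k(1+t_kX_k)(1+t_kX_k').$$
On both sides, the $k$-th factor is $(1-t_k)^2$, $1-t_k^2$ or $(1+t_k)^2$, according to whether the sum of the two signs is $-2$, $0$ or $2$. These three polynomials are linearly independent, so the two laws agree.
\end{proof}

\subsection{Signed DPP's}

A matrix is \textit{signed} if $K_{i,j}=\epsilon_{i,j}K_{j,i}$ for all $i\neq j$, with $\epsilon_{i,j}=\epsilon_{j,i}\in\Signs$. We call a signed matrix \textit{generic} if it satisfies the hypotheses of the algorithm of \cite{Bru18}. That is, its off diagonal entries are nonzero and, for all distinct $i,j,k,l$, no nontrivial combination of
$$K_{i,j}K_{j,k}K_{k,l}K_{l,i},\qquad K_{i,j}K_{j,l}K_{l,k}K_{k,i},\qquad K_{i,k}K_{k,j}K_{j,l}K_{l,i}$$
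with coefficients in $\{-1,0,1\}$ vanishes. Each of these properties holds for $K$ if and only if it holds for $M$.

\subsection{Learning DPP's}

Kernels are not identifiable, and their entries can be hard to estimate for statistical reasons \cite{UBMR17}. We therefore ask for less than the kernel:
\begin{center}
``\textit{Can the law of a signed DPP be approximated from samples in polynomial time?}''
\end{center}
We use the two standard notions of \cite{KMRRSS94}, with the total variation distance $\tv$.

\begin{definition}
A \textit{generator} for a distribution is a circuit that maps random bits to a sample from it. An \textit{evaluator} is a circuit that computes its mass function. A class of DPP's is \textit{efficiently learnable} with a generator (resp.\ an evaluator) if there is an algorithm with the following property. Given $N$, $\varepsilon$ and independent samples from any member $P$ of the class on $[N]$, it runs in time polynomial in $N$ and $1/\varepsilon$. With probability at least $1-\varepsilon$, it outputs a generator (resp.\ an evaluator) for some $\hat P$ with $\tv(\hat P,P)\leq\varepsilon$.
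\end{definition}

The distribution $\hat P$ need not be a DPP. An algorithm that outputs an admissible kernel provides both a generator and an evaluator, so either kind of lower bound applies to it.

\begin{remark}
Without a limit on running time, $O(\varepsilon^{-2}N^2\log N)$ samples suffice to learn any DPP with constant probability. Indeed, for each $x$, the difference $P_M(x)-P_{M'}(x)$ is a polynomial of degree $N$ in $2N^2$ parameters. The sets $\{P_M>P_{M'}\}$ therefore form a class of VC dimension $O(N^2\log N)$ \cite{GJ95}, and the minimum distance estimator applies \cite{DL01}.
\end{remark}

Our conditional results use two standard assumptions on learning parity with noise (LPN). Let $\theta\in(0,1)$ be rational, let $s\in\Signs^n$ be a uniformly random secret, and let $J$ be a random subset of $[n]$. A \textit{planted example} is a pair $(J,y)$ with $y=\xi\prod_{j\in J}s_j$, where $\xi$ is an independent sign with mean $\theta$. In a \textit{null example}, $y$ is an independent uniform sign. A \textit{distinguisher} is a randomized polynomial time algorithm that receives independent examples, either all null or all planted with the same $s$. Its acceptance probabilities in the two cases must differ by at least $1/2$ for all large $n$.

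\begin{assumption}[LPN \cite{BFKL93}]\label{as:lpn}
For some $\theta$, there is no distinguisher when $J$ is a uniform subset of $[n]$.
\end{assumption}

\begin{assumption}[Sparse LPN \cite{Fei02,Ale03}]\label{as:slpn}
For some $\theta$ and every $c$, there is $k\geq3$ such that no distinguisher uses at most $n^c$ examples when $J$ is a uniform subset of size $k$.
\end{assumption}

In the sparse problem, the known polynomial time algorithms need about $n^{k/2}$ examples. We refer to \cite{BBTV24} for a discussion of both assumptions. We will turn learning algorithms into distinguishers as follows.

\begin{fact}\label{fact:test}
Let $P,R,\hat P$ be distributions on a finite set and let $\mathcal A=\{\hat P>R\}$. Then
$$P(\mathcal A)-R(\mathcal A)\geq\tv(P,R)-2\tv(P,\hat P).$$
\end{fact}

This follows from $\hat P(\mathcal A)-R(\mathcal A)=\tv(\hat P,R)$ and the triangle inequality. Suppose that the right side is at least a known positive constant, that membership in $\mathcal A$ can be decided, and that $R$ can be sampled. Then we can tell whether data come from $P$ or from $R$, with error probability $o(1)$, by comparing the frequency of $\mathcal A$ in $n$ fresh data points with its frequency in $n$ draws from $R$. If the data come from $R$, the two frequencies are close whatever the set $\mathcal A$ is.

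\section{Hardness of learning signed DPP's}\label{sec:main}

\subsection{Preliminaries: storing a bit in a chain of cells}

The construction uses Lemma \ref{lem:cells} with $F$ close to $I$ on its diagonal and $F'$ close to $-I$ on its diagonal. Then most cells contain exactly one point. The rare holes of $X$ appear as empty cells, and the rare points of $X'$ appear as full cells. So the two processes occupy the same items and can still be read separately. We will take $F$ nearly lower triangular and $F'$ upper triangular, or nearly so. Each will supply the reversed entries that the other one lacks.

Let $r\geq64$ and $m$ be integers with $11r^7\log r\leq m\leq r^8$, and set
$$a=1-r^{-7},\quad b=\sqrt{1-a^2},\quad \alpha=a^m,\quad \eta=r^{-10},\quad\rho=1-\eta,\quad\delta=10r^{-2}.$$
Then $r^{-7}\leq b^2\leq2r^{-7}$ and $\alpha\leq r^{-11}\leq\eta/2$. Define a lower triangular matrix $A\in\R^{m\times m}$ and vectors $p,q\in\R^m$ by
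$$A_{k,k}=a,\qquad A_{k,l}=-b^2a^{k-l-1}\quad(k>l),\qquad p_k=ba^{k-1},\qquad q_k=ba^{m-k}.$$

\begin{lemma}\label{lem:chain}
We have $Aq=\alpha p$, $A^\top p=\alpha q$ and $\|p\|^2=\|q\|^2=1-\alpha^2$. For all $y\in\R$,
$$\|A+y\,pq^\top\|\leq\max(1,\alpha+|y|),\qquad\det(A+y\,pq^\top)=\alpha+y(1-\alpha^2).$$
\end{lemma}

\begin{proof}
On vectors $(v_1,\ldots,v_m,w)$, apply the rotations $(v_k,w)\mapsto(av_k+bw,-bv_k+aw)$ for $k=1,\ldots,m$, in this order. Before the $k$-th rotation, the last coordinate equals $a^{k-1}w-b\sum_{l<k}a^{k-1-l}v_l$. Hence the composition has matrix
$$\begin{pmatrix}A&p\\-q^\top&\alpha\end{pmatrix}.$$
This matrix is orthogonal, which gives the first three identities and $\|A\|\leq1$. The matrix $A+y\,pq^\top$ maps $q$ to $(\alpha+y(1-\alpha^2))p$. On $q^\perp$ it agrees with $A$, which maps $q^\perp$ into $p^\perp$. This proves the bound on the norm. Finally, $\det A=\alpha$ and $A^{-1}p=q/\alpha$, so the determinant is $\alpha(1+y\|q\|^2/\alpha)$.
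\end{proof}

Let $F_y=\rho(A+\rho y\,pq^\top)$. By Lemma \ref{lem:chain},
\begin{equation}\label{eq:Fnorm}
\|F_y\|\leq\rho\qquad\text{whenever }|y|\leq(1-\alpha)/\rho,
\end{equation}
and this range contains $[-1,1]$. For $z\in\Signs^{2m}$, define the \textit{decoder}
$$g(z)=(-1)^{\#\{k\,:\,z_{k,1}=z_{k,2}=-1\}},$$
which is the parity of the number of empty cells.

\begin{lemma}\label{lem:decode}
Let $x\in\Signs$. Let $F'$ have norm at most $1$ and diagonal entries at most $-1+8r^{-3}$. If $Z$ has centered kernel $F_x\otimes e_+e_+^\top+F'\otimes e_-e_-^\top$, then $\PP[g(Z)\neq x]\leq\delta$.
\end{lemma}

\begin{proof}
Let $X\sim P_{F_x}$ and $X'\sim P_{F'}$ be independent. By Lemma \ref{lem:cells}, we may assume that cell $k$ is empty exactly when $X_k=X'_k=-1$. Then $g(Z)=\prod_kX_k$, unless $X_k=-1$ and $X_k'=1$ for some $k$. We have
\begin{equation}\label{eq:Fdiag}
1-(F_x)_{k,k}\leq\eta+(1-a)+b^2\leq4r^{-7}.
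\end{equation}
So $\PP[X_k=-1]\leq2r^{-7}$, while $\PP[X_k'=1]\leq4r^{-3}$. The exceptional event has probability at most $8mr^{-10}\leq8r^{-2}$.

Moreover, $\E\prod_kX_k=\det F_x=\rho^m(\alpha+\rho x(1-\alpha^2))$. Therefore
$$\PP\Big[\prod_kX_k\neq x\Big]=\frac{1-x\det F_x}{2}\leq\frac{(m+1)\eta+2\alpha}{2}\leq r^{-2}.$$
The two error probabilities add up to less than $\delta$.
\end{proof}

\subsection{Every DPP is encoded by a signed DPP}

Let $W(\cdot\mid-1)$ and $W(\cdot\mid1)$ be two distributions on $\Signs^{2m}$. For a distribution $P$ on $\Signs^n$, we denote by $WP$ the law obtained by encoding the coordinates independently:
$$WP(z_1,\ldots,z_n)=\sum_xP(x)\prod_{i=1}^nW(z_i\mid x_i).$$
We call $z_1,\ldots,z_n\in\Signs^{2m}$ the \textit{blocks}. We can now state our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ with the following property. Let $r\geq64$ be a power of two and let $m=r^8$. There is an encoding $W$, which depends only on $r$ and can be sampled in time polynomial in $r$, such that:
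\begin{itemize}
\item[(i)] If $Z\sim W(\cdot\mid x)$, then $g(Z)=x$ with probability at least $1-10r^{-2}$.
\item[(ii)] If $r\geq c_0n\log(2n)$, then for every DPP $P$ on $[n]$ there is a DPP $\tilde P$ on $N=2mn$ items, with a generic signed kernel, such that
$$|\tilde P(z)-WP(z)|\leq e^{-r/2}\,WP(z)\qquad\text{for all }z\in\Signs^N.$$
\end{itemize}
\end{theorem}

In the proof, the entries of a block decay geometrically below the diagonal and have constant magnitude above it. A diagonal similarity makes such a block signed. The same similarity makes the entries that link different blocks exponentially small, and these can then be symmetrized at almost no cost.

\begin{proof}
\textit{Step 1: the encoding.} Let $H_1=(0)$. Let $H_{2j}$ be the block upper triangular matrix with two diagonal blocks $H_j$ and a Hadamard matrix of order $j$ in its upper right corner. Then $H_m$ is strictly upper triangular, with entries $\pm1$ above the diagonal. Since $\|H_{2j}\|\leq\|H_j\|+\sqrt j$, we have $\|H_m\|\leq\sqrt m/(\sqrt2-1)\leq2.5r^4$. Set
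$$B=-(1-6r^{-3})I+\frac{b^2}{a}H_m.$$
The second term has norm at most $5r^{-3}/a\leq6r^{-3}$, so $\|B\|\leq1$. Define
$$C=\rho\,(A\otimes e_+e_+^\top+B\otimes e_-e_-^\top),\qquad\hat p=\rho\,p\otimes e_+,\qquad\hat q=\rho\,q\otimes e_+.$$
For $x\in\Signs$, let $W(\cdot\mid x)$ be the DPP with centered kernel
$$C+x\,\hat p\hat q^\top=F_x\otimes e_+e_+^\top+\rho B\otimes e_-e_-^\top.$$
Its entries are rational numbers of polynomial length, so it can be sampled in polynomial time. The diagonal entries of $\rho B$ are at most $-1+7r^{-3}$, so Lemma \ref{lem:decode} gives (i).

\textit{Step 2: $WP$ is a DPP.} For $z\in\Signs^{2m}$, let $Q(z)=P_C(z)$ and $t(z)=\hat q^\top(I+D_zC)^{-1}D_z\hat p$. By the matrix determinant lemma,
$$P_{C+y\hat p\hat q^\top}(z)=Q(z)(1+y\,t(z)),\qquad y\in\R.$$
The left side sums to $1$, and by \eqref{eq:Fnorm} it is positive for $|y|\leq(1-\alpha)/\rho$. Hence
\begin{equation}\label{eq:t}
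\E_Q[t]=0,\qquad|t(z)|\leq\frac{\rho}{1-\alpha}\leq1-\frac\eta2.
\end{equation}
Write $P=P_M$, where by Lemma \ref{lem:scale} we may assume that $|M_{i,j}|\leq6n$ for all $i,j$. For $z=(z_1,\ldots,z_n)$, let $T$ be the diagonal matrix with entries $t(z_i)$. By \eqref{eq:gen},
\begin{equation}\label{eq:WP}
WP(z)=\Qn(z)\det(I+TM).
\end{equation}
Let $\bar C=I_n\otimes C$, $\bar p=I_n\otimes\hat p$ and $\bar q=I_n\otimes\hat q$, and set
$$E=\bar pM\bar q^\top=M\otimes\hat p\hat q^\top,\qquad M_0=\bar C+E.$$
With $G=(I+D_z\bar C)^{-1}$, we have $T=\bar q^\top GD_z\bar p$. Thus $\det(I+D_zM_0)=\det(I+D_z\bar C)\det(I+TM)$, and $WP=P_{M_0}$.

\textit{Step 3: conditioning.} By \eqref{eq:gen} and \eqref{eq:t}, $\det(I+TM)\geq(\eta/2)^n$. Since $\|I+TM\|\leq7n^2$, it follows that $\|(I+TM)^{-1}\|\leq(7n^2)^{n-1}(2/\eta)^n$. Woodbury's identity reads
$$(I+D_zM_0)^{-1}=G-GD_z\bar p\,M(I+TM)^{-1}\bar q^\top G.$$
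We have $\|G\|\leq1/\eta$ and $\|\bar p\|,\|\bar q\|\leq1$. Using $n\leq r$, we obtain, for every $z$,
\begin{equation}\label{eq:cond}
\|(I+D_zM_0)^{-1}\|\leq2\eta^{-2}(14n^2/\eta)^n=e^{O(n\log r)}.
\end{equation}

\textit{Step 4: symmetrization.} For an item $u\in[N]$, let $h(u)\in[m]$ be the position of its cell within its block. Given a symmetric array of signs $\epsilon$, call a matrix $X$ \textit{balanced} if
$$X_{u,v}=\epsilon_{u,v}\,a^{h(u)-h(v)}X_{v,u}\qquad\text{for all }u\neq v.$$
If $X$ is balanced and $\Lambda$ is diagonal with entries $a^{-h(u)/2}$, then $\Lambda X\Lambda^{-1}$ is signed.

The matrix $\bar C$ is balanced for a suitable $\epsilon$, which we now fix. Indeed, it vanishes between blocks and it is symmetric within each cell. If $u,v$ are in the same block and $h(u)=k>l=h(v)$, then only $A$ contributes to $\bar C_{u,v}$ and only $B$ contributes to $\bar C_{v,u}$. This gives
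$$|\bar C_{u,v}|=\tfrac12\rho b^2a^{k-l-1}=a^{k-l}\,|\bar C_{v,u}|.$$

Define $\Delta_{u,v}=\epsilon_{u,v}\,a^{h(u)-h(v)}E_{v,u}$ for $u\neq v$, and $\Delta_{u,u}=0$. Then $E+\Delta$ is balanced, and so is $M_1=M_0+\Delta$. If $u$ is in block $i$ and $v$ is in block $j$, possibly the same, then
$$E_{v,u}=\tfrac12\rho^2b^2\,a^{m-1+h(v)-h(u)}M_{j,i}.$$
The positions cancel in $\Delta_{u,v}$, so $|\Delta_{u,v}|\leq6n\alpha\leq6ne^{-r}$ and $\|\Delta\|\leq6nNe^{-r}$.

Now $P_{M_1}(z)/P_{M_0}(z)=\det(I+\Xi)$, where $\Xi=(I+D_zM_0)^{-1}D_z\Delta$. By \eqref{eq:cond}, we have $N\|\Xi\|\leq e^{-r+O(n\log r)}$. If $c_0$ is large enough, this is at most $e^{-r/2}/4$, and then
$$|\det(I+\Xi)-1|\leq(1+\|\Xi\|)^N-1\leq e^{-r/2}/2.$$
In particular, $P_{M_1}>0$. So the signed matrix $\Lambda M_1\Lambda^{-1}$ is admissible, and it satisfies the inequalities of (ii) strictly. They remain true in a neighborhood of this matrix. Among the signed matrices with pattern $\epsilon$, the generic ones form the complement of the zero sets of finitely many nonzero polynomials. An arbitrarily small perturbation therefore completes the proof.
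\end{proof}

\begin{corollary}\label{cor:equiv}
DPP's with generic signed kernels are efficiently learnable with a generator if and only if all DPP's are.
\end{corollary}

\begin{proof}
Suppose that we have an algorithm for generic signed kernels, and let $P$ be any DPP on $[n]$. Let $r$ be the smallest power of two above $c_1n^2/\varepsilon$, where $c_1$ is a large constant depending on the algorithm. Encode the samples by $W$ and run the algorithm with parameter $\varepsilon/2$. It reads at most $r^{O(1)}$ samples. Their joint law is therefore within $r^{O(1)}e^{-r/2}\leq\varepsilon/4$ of that of samples from $\tilde P$. With probability at least $1-\varepsilon$, the algorithm returns a generator within $\varepsilon/2$ of $\tilde P$. Applying $g$ to each block of its output gives a generator within $\varepsilon/2+e^{-r/2}+n\delta\leq\varepsilon$ of $P$. The converse is immediate.
\end{proof}

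\subsection{Lower bounds, generic case}

A generic signed kernel can be recovered, up to identifiability, from its exact principal minors of order at most four \cite{Bru18}. The next theorem shows that approximate minors, even of all orders, cannot replace them. Its proof combines Theorem \ref{thm:main} with the orthogonality argument for statistical queries of \cite{BFJKMR94}.

\begin{theorem}\label{thm:sq}
The following holds for infinitely many $N$. Consider any algorithm that adaptively queries at most $2^{N^{1/10}}$ principal minors of an $N\times N$ kernel $K$, receives each of them up to an additive error $2^{-N^{1/10}}$, and outputs a distribution $\hat P$. There are an admissible generic signed kernel $K$ and valid answers for which $\tv(\hat P,\DPP(K))>1/10$ with probability at least $9/10$. The same is true if the algorithm may query the expectation of any function with values in $[0,1]$.
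\end{theorem}

\begin{proof}
Principal minors of $K$ are expectations of indicator functions, so it is enough to prove the last statement. Let $n$ be large, let $r$ be the smallest power of two above $c_0n\log(2n)$, and let $N=2nr^8$. Then $N^{1/10}\leq n/4$ and $n\delta=o(1)$.

For each nonempty $S\subseteq[n]$, consider a centered kernel supported on one directed cycle through $S$, whose entries have product $(-1)^{|S|-1}/2$. Its law is
$$P_S(x)=2^{-n}\Big(1+\frac12\prod_{i\in S}x_i\Big).$$
Let $\tilde P_S$ be the signed DPP given by Theorem \ref{thm:main}. Distinct laws $P_S$ are at distance $1/4$. By decoding, distinct laws $\tilde P_S$ are at distance at least $1/4-2n\delta-2e^{-r/2}>1/5$. Hence an output $\hat P$ is within $1/10$ of at most one of them.

By \eqref{eq:WP}, $WP_S=\Qn\cdot(1+t_S/2)$, where $t_S(z)=\prod_{i\in S}t(z_i)$. By \eqref{eq:t}, the functions $t_S$ are orthogonal in $L^2(\Qn)$ and have norm at most $1$. For a query $\varphi$, Bessel's inequality gives $\sum_S\langle\varphi,t_S\rangle^2\leq1$. So, for all but $2^{n/2}$ sets $S$,
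$$\big|\E_{\tilde P_S}[\varphi]-\E_{\Qn}[\varphi]\big|\leq\tfrac12\,2^{-n/4}+e^{-r/2}\leq2^{-n/4}.$$
Answer each query with $\E_{\Qn}[\varphi]$ if this answer is valid, and with the exact value otherwise. Fix the random bits of the algorithm, and consider the run in which every answer is $\E_{\Qn}[\varphi]$. It makes at most $2^{n/4}$ queries, so it is the actual run for all but $2^{3n/4}$ sets $S$. For a uniformly random $S$, the probability of success is thus at most $(2^{3n/4}+1)/(2^n-1)<1/10$.
\end{proof}

We now turn to algorithms that see the samples themselves. The reductions from noisy parities in \cite{KMRRSS94,Nie23} concern evaluators. To rule out generators, we use the fact that a generator produces many more samples than were needed to learn it. This solves sparse LPN when $k$ is large compared with the exponent of the learning algorithm. Choosing the arity after the algorithm is a standard device in learning theory (see, e.g., \cite{Dan16}).

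\begin{theorem}\label{thm:gen}
Under Assumption \ref{as:slpn}, DPP's with generic signed kernels are not efficiently learnable with a generator.
\end{theorem}

\begin{proof}
Suppose that they are. By Corollary \ref{cor:equiv}, so are all DPP's. Fix $\varepsilon=\theta/20$. Choose $c\geq2$ such that the resulting algorithm reads at most $n^{c-1}$ samples on ground sets of size at most $2n$, for large $n$. Let $k$ be given by Assumption \ref{as:slpn}.

Choose $k$ disjoint groups of $d=\lfloor n/k\rfloor$ variables. The items are the pairs $v=(j,\sigma)$, where $j$ is one of these variables and $\sigma\in\Signs$. Each item belongs to the group of its variable, and we set $w(v)=\sigma s_j$. A \textit{transversal} is a set with exactly one item in each group. Let $R$ be the uniform law on transversals, and let
$$P(Y)=(2d)^{-k}\Big(1+\theta\prod_{v\in Y}w(v)\Big)$$
for every transversal $Y$. Then $\tv(P,R)=\theta/2$.

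The law $P$ is a DPP. Number the groups modulo $k$, and set $\lambda_1=(-1)^{k-1}\theta$ and $\lambda_i=1$ for $i\neq1$. For $u$ in group $i$, let
$$K_{u,v}=\frac1{2d}\times\begin{cases}1&\text{if $v$ is in group $i$,}\\ \lambda_iw(v)&\text{if $v$ is in group $i+1$,}\\0&\text{otherwise.}\end{cases}$$
If a set $S$ has two items in the same group, then $K_S$ has two equal rows. If $S$ is a transversal, then $\det(K_S)=P(S)$. In the remaining case, $S$ misses a group and $K_S$ is triangular after reordering, with determinant $(2d)^{-|S|}$. This equals the probability that $S\subseteq Y$, because $w$ sums to zero over the missing group.

Given an example $(J,y)$, keep it if $J$ has one variable in each group. This happens with probability $k!/k^k-o(1)$. Attach to the variables of $J$ uniformly random signs with product $y$. The resulting transversal has law $P$ if the example is planted, and law $R$ if it is null. With high probability, $n^c$ examples provide $n^{c-1}+n$ transversals.

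Run the learning algorithm on $n^{c-1}$ of them, stopping it at its time bound. Draw $n^{k+1}$ samples from the generator that it returns. Let $\hat P$ be their empirical law, with all sets that are not transversals merged into one outcome. There are $O(n^k)$ outcomes, so in the planted case $\tv(\hat P,P)\leq2\varepsilon$ with probability at least $1-\varepsilon-o(1)$. The gap in Fact \ref{fact:test} is then at least $\theta/4$, and the $n$ remaining transversals distinguish $P$ from $R$. Since $k$ is a constant, all of this takes polynomial time, contradicting Assumption \ref{as:slpn}.
\end{proof}

\subsection{Lower bounds, skew-symmetric case}

The kernels built in Theorem \ref{thm:main} have exponentially small entries, and we did not bound their norm by $1$. We now show that learning remains hard without these two features. In the next family, the signed adjacency graph and all magnitudes are known in advance, and only the signs of the entries have to be found.

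\begin{theorem}\label{thm:skew}
For every large odd $n$, there are kernels $K_s=(I+M_s)/2$, indexed by $s\in\Signs^n$, on $N=O(n^8\log n)$ items, such that:
\begin{itemize}
\item[(i)] $M_s$ is skew-symmetric and $\|M_s\|\leq1-N^{-2}$.
\item[(ii)] The magnitudes of the entries of $K_s$ do not depend on $s$, and the nonzero ones are at least $N^{-4}$.
\item[(iii)] Under Assumption \ref{as:lpn}, the class of the laws $\DPP(K_s)$ is not efficiently learnable with an evaluator.
\end{itemize}
\end{theorem}

We place $n$ blocks on a ring, and $s_i$ decides whether block $i$ is transposed. If the ring were cut open, this would be a sequence of transpositions across cuts of rank one, which preserve all principal minors \cite{CGGR25}. So $s$ affects only the terms of the determinant that go around the whole ring. Lemma \ref{lem:decode} will show that these terms have constant total weight and behave like parities.

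In this subsection, $r=n$ and $m=\lceil11n^7\log n\rceil$, so that $\delta=10n^{-2}$, and $N=2mn$. We redefine
$$C=\rho\,(A\otimes e_-e_+^\top-A^\top\otimes e_+e_-^\top),\qquad Q=P_C,$$
and we set $w_L=\rho\,p\otimes e_-$ and $w_R=\rho\,q\otimes e_+$. The matrix $C$ is skew-symmetric, with $\|C\|\leq\rho$. Let $\Pi_\gamma\in\R^{n\times n}$ have entries $1$ at the positions $(i+1,i)$, entry $\gamma$ at $(1,n)$, and zeros elsewhere. Define
$$M_s^{\gamma,\gamma'}=D_s\otimes C+\Pi_\gamma\otimes w_Lw_R^\top-\Pi_{\gamma'}^\top\otimes w_Rw_L^\top,\qquad M_s=M_s^{\theta/4,\theta/4},$$
with $\theta$ as in Assumption \ref{as:lpn}. Let $V$ be the matrix with columns $w_L$ and $w_R$. For one block $z\in\Signs^{2m}$, set
$$\Sigma(z)=V^\top(D_z+C)^{-1}V,\qquad t^+=\Sigma_{R,L},\qquad t^-=\Sigma_{L,R},\qquad t^*=\max(|t^+|,|t^-|).$$
For $z=(z_1,\ldots,z_n)$, let $T_s(z)=\prod_it^{s_i}(z_i)$ and $T^*(z)=\prod_it^*(z_i)$.

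\begin{lemma}\label{lem:ring}
If $|\gamma|,|\gamma'|\leq1$, then $\|M_s^{\gamma,\gamma'}\|\leq\rho$. Moreover, there is a distribution $R$ that does not depend on $s$, that can be sampled and evaluated in polynomial time, and that satisfies
$$P_{M_s}=R+\frac\theta4\,\Qn\,(T_s-T_{-s}),\qquad R\geq\frac{15}{16}\,\Qn\,T^*.$$
\end{lemma}

\begin{proof}
The vectors $w_L,w_R$ are orthogonal and have the same norm, at most $\rho$. By Lemma \ref{lem:chain}, $Cw_L=-\rho\alpha w_R$ and $Cw_R=\rho\alpha w_L$. So $C$ preserves their span $\mathcal V$ and, being skew-symmetric, it preserves $\mathcal V^\perp$. Hence $M_s^{\gamma,\gamma'}$ preserves both $\R^n\otimes\mathcal V^\perp$ and $\R^n\otimes\mathcal V$. On the first space, it agrees with $D_s\otimes C$. On the second space, its first term has norm $\rho\alpha$. The sum of its other two terms exchanges $\R^n\otimes w_L$ and $\R^n\otimes w_R$, and has norm at most $\rho^2$. The bound follows from $\alpha+\rho\leq1$.

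Let $\gamma\gamma'\neq0$. Write the last two terms of $M_s^{\gamma,\gamma'}$ as $(I_n\otimes V)\Gamma(I_n\otimes V)^\top$, where $\Gamma$ is indexed by $[n]\times\{L,R\}$. The nonzero entries of $\Gamma$ only pair $(i,R)$ with $(i+1,L)$, modulo $n$. Replacing $C$ with $-C=C^\top$ preserves $Q$ and transposes $\Sigma$. So the matrix determinant lemma gives
$$P_{M_s^{\gamma,\gamma'}}(z)=\Qn(z)\det(I+\Gamma\bar\Sigma)=\Qn(z)\det(\Gamma)\det(\Gamma^{-1}+\bar\Sigma).$$
Here $\bar\Sigma$ is block diagonal, and its $i$-th block is $\Sigma(z_i)$ if $s_i=1$ and $\Sigma(z_i)^\top$ if $s_i=-1$.

The off diagonal entries of $\Gamma^{-1}+\bar\Sigma$ lie on the cycle $(1,L),(1,R),(2,L),\ldots,(n,R)$. A permutation that contributes to its determinant is therefore a product of disjoint transpositions, or one of the two rotations of this cycle. The terms of the first kind do not change when a block is transposed. Like $\det(\Gamma)$, they depend on $\gamma,\gamma'$ only through $\gamma\gamma'$. The two rotations contribute to $\det(I+\Gamma\bar\Sigma)$ the nonconstant terms of
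$$\det\big(I+\Pi_\gamma\,\mathrm{diag}(t^{s_i}(z_i))\big)=1+\gamma T_s,\qquad\det\big(I-\Pi_{\gamma'}^\top\,\mathrm{diag}(t^{-s_i}(z_i))\big)=1-\gamma'T_{-s},$$
where we used that $n$ is odd. Thus
\begin{equation}\label{eq:ring}
P_{M_s^{\gamma,\gamma'}}=R_{\gamma\gamma'}+\Qn\,(\gamma T_s-\gamma'T_{-s}),
\end{equation}
with $R_{\gamma\gamma'}$ independent of $s$.

Let $R=R_{\theta^2/16}$. It is the average of the two known DPP's with $s=(1,\ldots,1)$ and $(\gamma,\gamma')=\pm(\theta/4,\theta/4)$, so it can be sampled and evaluated. Next, \eqref{eq:ring} is nonnegative for $(\gamma,\gamma')=\pm(1,\theta^2/16)$. Hence $R\geq\Qn(|T_s|-|T_{-s}|/16)$ for every $s$. For each $z$, choosing $s$ with $|T_s(z)|=T^*(z)$ gives the last claim.
\end{proof}

Let $\omega=\E_Q[t^*]$ and $\kappa=\E_Q[t^+t^-/t^*]$, with the convention $0/0=0$.

\begin{lemma}\label{lem:signal}
We have $t^*\leq1$, $\E_Q[t^\pm]=0$, $\omega\geq1-2\delta$ and $|\kappa|\leq10\delta$. For large $n$ and all $s$, $\tv(P_{M_s},R)\geq\theta/10$.
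\end{lemma}

\begin{proof}
Close a single block on itself. For $u,v\in\Signs$, let $Z$ have centered kernel
$$C_{u,v}=C+u\,w_Lw_R^\top-v\,w_Rw_L^\top=F_u\otimes e_-e_+^\top-F_v^\top\otimes e_+e_-^\top,$$
which has norm at most $\rho$. By the matrix determinant lemma, its mass function is
$$Q\cdot(1+ut^+-vt^-+uv\det\Sigma).$$
Averaging over $u$ or over $v$ shows that $|t^\pm|\leq1$ and $\E_Q[t^\pm]=0$.

Let $D=I_m\otimes\mathrm{diag}(1,-1)$. Then $DZ$ has centered kernel $DC_{u,v}=F_u\otimes e_+e_+^\top-F_v^\top\otimes e_-e_-^\top$. By \eqref{eq:Fdiag} and Lemma \ref{lem:decode}, the sign $g^+(Z):=g(DZ)$ equals $u$ with probability at least $1-\delta$. Also, $-Z$ has centered kernel $-C_{u,v}^\top=C_{v,u}$. So $g^-(Z):=-g(-DZ)$ equals $-v$ with probability at least $1-\delta$.

Now take $u,v$ independent and uniform, so that $Z\sim Q$. Computing $\E[ug^+(Z)]$ and $\E[-vg^-(Z)]$ gives $\E_Q[t^\pm g^\pm]\geq1-2\delta$. Moreover, $g^+(Z)g^-(Z)=-uv$ with probability at least $1-2\delta$. Hence
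$$\E_Q|t^\pm-g^\pm|\leq2\delta,\qquad|\E_Q[g^+g^-]|\leq4\delta.$$
The first inequality gives $\omega\geq1-2\delta$. The bound on $\kappa$ follows from
$$|t^+t^-/t^*-g^+g^-|\leq(1-t^*)+|t^+-g^+|+|t^--g^-|.$$
Finally, replace $t^\pm$ with $g^\pm$ in each of the $2n$ factors of $T_s$ and $T_{-s}$. This yields
$$\tv(P_{M_s},R)=\frac\theta8\,\E_{\Qn}|T_s-T_{-s}|\geq\frac\theta8\Big(1-\E_Q[g^+g^-]^n-4n\delta\Big),$$
which tends to $\theta/8$.
\end{proof}

It remains to turn LPN examples into samples from $P_{M_s}$, without knowing $s$. By Lemma \ref{lem:ring},
\begin{equation}\label{eq:mix}
P_{M_s}=\Big(R-\frac12\Qn T^*\Big)+\frac14\Qn(T^*+\theta T_s)+\frac14\Qn(T^*-\theta T_{-s}).
\end{equation}
The three terms are nonnegative, with masses $1-\omega^n/2$, $\omega^n/4$ and $\omega^n/4$. For one block $z$ and $u,v\in\Signs$, let
$$\nu(z,u,v)=\frac14\,Q(z)\,t^*(z)\Big(1+u\frac{t^+(z)}{t^*(z)}\Big)\Big(1+v\frac{t^-(z)}{t^*(z)}\Big).$$
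Then $0\leq\nu\leq Q$, and
\begin{equation}\label{eq:nu}
\sum_z\nu=\frac{\omega+uv\kappa}4,\qquad\sum_{u,v}\nu=Qt^*,\qquad\sum_{u,v}u\nu=Qt^+,\qquad\sum_{u,v}v\nu=Qt^-.
\end{equation}

\begin{algorithm}[ht]
\caption{Produce one sample from LPN examples}\label{alg}
\begin{algorithmic}[1]
\STATE Choose case 0, 1 or 2, with probabilities $1-\omega^n/2$, $\omega^n/4$ and $\omega^n/4$.
\STATE In case 0, output $z$ with law proportional to $R-\frac12\Qn T^*$, and stop.
\STATE Take a new example $(J,y)$. Draw $u,v\in\Signs^n$ uniformly, subject to $\{i:u_i\neq v_i\}=J$, and to $\prod_iu_i=y$ in case 1 or $\prod_iv_i=-y$ in case 2.
\STATE Continue with probability $\prod_i\frac{\omega+u_iv_i\kappa}{\omega+|\kappa|}$. Otherwise, return to line 3.
\STATE Output independent blocks $z_1,\ldots,z_n$, where $z_i$ has law proportional to $\nu(\cdot,u_i,v_i)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sim}
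Given $\omega$ and $\kappa$, Algorithm \ref{alg} runs in expected polynomial time. Its output has law $P_{M_s}$ on planted examples with secret $s$, and law $R$ on null examples.
\end{lemma}

\begin{proof}
Line 2 is rejection sampling from $R$, with acceptance probability at least $7/15$ by Lemma \ref{lem:ring}. By Lemma \ref{lem:signal}, line 4 continues with probability $1-O(1/n)$. Line 5 is rejection sampling from $Q$, with acceptance probability $1/4-o(1)$ for each block. All the functions involved are computed by linear algebra.

Consider planted examples and case 1. In line 3,
$$\chi(u,v):=\prod_{i:s_i=1}u_i\prod_{i:s_i=-1}v_i=y\prod_{j\in J}s_j,$$
so $(u,v)$ has mass function $4^{-n}(1+\theta\chi(u,v))$. By \eqref{eq:nu}, the factor in line 4 cancels the normalization in line 5. The law of the output is therefore proportional to
$$\sum_{u,v}(1+\theta\chi(u,v))\prod_i\nu(z_i,u_i,v_i)=\Qn(z)\,\big(T^*(z)+\theta T_s(z)\big).$$
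In case 2, the roles of $u$ and $v$ are exchanged and $y$ is negated, which gives $\Qn(T^*-\theta T_{-s})$. By \eqref{eq:mix}, the output has law $P_{M_s}$. On null examples, $(u,v)$ is uniform in line 3. Both cases then give $\Qn T^*$, and the output has law $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
The matrix $M_s$ is skew-symmetric because $\gamma=\gamma'$. Its norm is at most $1-n^{-10}$ by Lemma \ref{lem:ring}. Since $N\geq n^8$, this proves (i).

Changing $s$ only negates diagonal blocks of $M_s$. The $2\times2$ diagonal blocks of $C$ have entries $0$ and $\pm\rho a$. Every other nonzero entry of $M_s$ has magnitude $\rho|A_{k,l}|/2$ with $k>l$, or $\rho^2p_kq_l/2$. All of these are at least $\rho^2b^2\alpha^2/2$. Since $\alpha=(1-o(1))n^{-11}$, this bound has order $n^{-29}$, whereas $N^{-4}\leq n^{-32}$. This proves (ii).

For (iii), suppose that there is an efficient learning algorithm. We may assume that the LPN dimension $n$ is odd. Otherwise, add a variable whose secret value is $1$, and put it in each $J$ with probability $1/2$. Run the learning algorithm with $\varepsilon=\theta/40$ on samples from Algorithm \ref{alg}, stopping it at its time bound. In the planted case, it returns with probability at least $1-\varepsilon$ an evaluator for some $\hat P$ within $\varepsilon$ of $P_{M_s}$. Membership in $\{\hat P>R\}$ can be decided in polynomial time, and by Lemma \ref{lem:signal} the gap in Fact \ref{fact:test} is at least $\theta/20$. So $n$ further samples distinguish the planted case from the null case.

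The numbers $\omega$ and $\kappa$ are expectations of known bounded functions under $Q$, and they do not depend on $s$. We estimate them by sampling, to an inverse polynomial accuracy $\tau$. This changes the law of each output of Algorithm \ref{alg} by $O(n\tau)$ in total variation. For a suitable $\tau$, the total change over all samples is $o(1)$. Truncating the rejection loops after polynomially many steps also costs $o(1)$. We obtain a distinguisher, contradicting Assumption \ref{as:lpn}.
\end{proof}

\section{Conclusion}

The constraint $K_{i,j}=\pm K_{j,i}$ simplifies the recovery of a kernel from exact principal minors, but it does not simplify learning from samples. After a fixed encoding, signed DPP's reproduce all DPP's (Theorem \ref{thm:main}). They cannot be learned from polynomially many approximate minors (Theorem \ref{thm:sq}), nor in polynomial time by any method under standard assumptions (Theorems \ref{thm:gen} and \ref{thm:skew}). An efficient algorithm therefore needs further hypotheses, such as the quantitative ones of \cite{BU24}. By Theorem \ref{thm:skew}, a known graph, known magnitudes, and inverse polynomial lower bounds on the nonzero entries and on $1-\|2K-I\|$ are not enough.

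Several cases are not covered. We do not know whether the family of Theorem \ref{thm:skew} is also hard to learn with a generator, or whether signed DPP's become easy when $\|2K-I\|$ is at most a constant below $1$. Our constructions need attractive pairs, so they say nothing about symmetric or Hermitian kernels (see \cite{AG23,Nie23} for the latter). We have not tried to optimize the exponents.

\appendix
\section{Appendix: Rescaling an admissible kernel}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
We first bound the products along cycles. Let $i_1,\ldots,i_\ell$ be distinct indices, with $\ell\geq1$, and suppose that
$$\zeta=|M_{i_1,i_2}M_{i_2,i_3}\cdots M_{i_\ell,i_1}|^{1/\ell}>0.$$
The principal submatrix on these indices is admissible. It is diagonally similar to a matrix $M'$ in which every entry of the cycle has magnitude $\zeta$. In particular, each row of $M'$ has such an entry.

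Let $w$ be uniform in $[1,2]^\ell$. Each coordinate of $M'w$ has magnitude below $\zeta/(3n)$ with probability at most $2/(3n)$. So, for some $w$, all coordinates have magnitude at least $\zeta/(3n)$. Set $t_i=-w_i/(M'w)_i$. Then $|t_i|\leq6n/\zeta$ and $(I+D_tM')w=0$. By \eqref{eq:gen}, $\det(I+D_tM')>0$ whenever all $|t_i|<1$. Hence $\zeta\leq6n$.

Now give each arc $(i,j)$ with $M_{i,j}\neq0$ the length $\log(6n/|M_{i,j}|)$. We have shown that no cycle has negative length. Let $\phi_j$ be the least length of a walk ending at $j$, the empty walk included. Then $\phi_j\leq\phi_i+\log(6n/|M_{i,j}|)$ for every arc, that is, $e^{-\phi_i}|M_{i,j}|e^{\phi_j}\leq6n$. We take $\Lambda$ with diagonal entries $e^{-\phi_i}$.
\end{proof}

\end{document}
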